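\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\BB}{\mathcal B}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\A}{\mathsf{A}\,}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\G}{\mathsf{G}\,}
\newcommand{\U}{\mathrel{\mathsf{U}}}
\newcommand{\CTLsf}{CTL$^*_f$}
\newcommand{\guard}{\mathit{guard}}
\newcommand{\src}{\mathit{src}}
\newcommand{\bl}{\mathit{bl}}
\newcommand{\bir}{\mathit{birth}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\chS}{\mathit{checkState}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Mult}{\mathit{Mult}}
\newcommand{\Nat}{\mathit{Nat}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title{CTL$^*$ model checking for data-aware dynamic systems with bounded branching lookback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{CTL$^*$ model checking with bounded branching lookback}
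\institute{}
\maketitle

\begin{abstract}
Data-aware dynamic systems with arithmetic (DDSAs) are transition systems whose guards are linear constraints on numeric variables. Felli, Montali and Winkler gave a CTL$^*$ procedure for DDSAs that is correct whenever it terminates, and proved termination for monotonicity and integer periodicity constraints. They left open whether a restriction of the data flow can ensure decidability, and what verification costs in the decidable cases.

We answer both questions. The \emph{branching lookback} of a DDSA counts arithmetic dependencies along paths through its computation tree, where equalities and dense order comparisons count nothing. It is zero for both known classes. We prove that the procedure terminates whenever the branching lookback is finite, and that finiteness can be tested in polynomial time. The condition is optimal: any system that violates it has a refinement, with no additional data dependencies, for which a CTL property is undecidable. Model checking is \textsc{PSpace}-complete for each fixed bound on the branching lookback. If the bound is finite but not fixed, it is \textsc{ExpSpace}-complete over the rationals and reals, and \textsc{2ExpSpace}-complete with integers.
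\end{abstract}

\section{Introduction}

Models of business processes often manipulate prices, deadlines and other numeric data. Data-aware dynamic systems with arithmetic (DDSAs) describe such processes by a finite control graph with linear arithmetic guards~\cite{FMW22a}. Since they include counter machines, verification needs restrictions. Two kinds have been studied: one can limit the constraint language, or limit how values depend on earlier values.

For branching time, Felli, Montali and Winkler~\cite{FMW22} gave a procedure that computes the configurations satisfying a property of CTL$^*$ over finite runs (\CTLsf). Their main theorem states that the result is correct \emph{if the procedure terminates}. They prove termination for two constraint languages, monotonicity constraints (MCs) and integer periodicity constraints (IPCs). They also show that feedback freedom and bounded lookback, two dependency restrictions that suffice for linear time, do not suffice for \CTLsf. They ask whether a stronger restriction of this kind does, and what the complexity of the decidable classes is. The following process shows that it pays to treat both kinds of restriction together.

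\begin{example}\label{exa:auction}
An auction has rational variables $p$ (reserve price), $o$ (best offer) and $f$ (fee). Each bid resets the fee to a tenth of the offer, and the seller may haggle it down to a twentieth. Superscripts $r$ and $w$ mark values before and after a step, and $\m{end}$ is final.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\m{open} & \m{start}\to\m{run} & p^w>0\wedge o^w=0\wedge f^w=0\\
\m{bid} & \m{run}\to\m{run} & o^w>o^r\wedge 10f^w=o^w\\
\m{haggle} & \m{run}\to\m{run} & f^w<f^r\wedge 20f^w\geq o^r\\
\m{sell} & \m{run}\to\m{end} & o^r-f^r\geq p^r
\end{array}
\]
One may ask whether a sale, once possible, stays possible: $\A\G(\E\X\m{end}\to\A\X(\m{end}\vee\E\X\m{end}))$. This fails, because a new bid cancels the discount. Both loops use arithmetic beyond MCs, and the control graph is not flat. Each offer depends on all earlier ones, so the system is not feedback-free and does not have bounded lookback either.
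\end{example}

In this paper we assign to a DDSA $\BB$ and a property $\chi$ a number $\bl(\BB,\chi)\in\mathbb N\cup\{\infty\}$, the \emph{branching lookback}. It is defined on the computation tree rather than on single runs, and equalities and dense order comparisons do not contribute to it. It is $0$ for MC and IPC systems and finite for Ex.~\ref{exa:auction}. Our results are these:
\begin{compactenum}
\item Finiteness of the branching lookback is decidable in polynomial time (Thm.~\ref{thm:structure}).
\item If it is finite, the system has a finite bisimulation quotient and the procedure of~\cite{FMW22} terminates (Thm.~\ref{thm:main}).
\item If a system has infinite branching lookback, CTL is undecidable for one of its refinements (Thm.~\ref{thm:undec}). Our class is thus the largest decidable class that is closed under refinement (Cor.~\ref{cor:max}).
\item Model checking is \textsc{PSpace}-complete for each fixed bound. For the whole class it is \textsc{ExpSpace}-complete without integer variables and \textsc{2ExpSpace}-complete with them (Thm.~\ref{thm:complexity}).
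\end{compactenum}
\smallskip

\noindent
After discussing related work, we fix notation in Sec.~\ref{sec:background}. Sec.~\ref{sec:lookback} defines branching lookback and derives a decomposition of dependency graphs, on which the termination proof in Sec.~\ref{sec:mc} rests. Sec.~\ref{sec:classes} shows optimality, and Sec.~\ref{sec:complexity} settles the complexity. Two combinatorial proofs are given in the appendix.

\paragraph{Related work.}
CTL$^*$ is decidable for constraint languages that have a suitable symbolic abstraction, among them MCs and IPCs~\cite{Gascon09,FMW22}. Order comparisons between integer variables already make CTL undecidable~\cite{Cerans94,MT16}. Decidability also holds for flat systems with Presburger-definable loop iteration~\cite{DFGD10}, a class incomparable with ours.

Dependency restrictions go back to feedback freedom~\cite{DDV12}, which was generalized to bounded lookback in~\cite{FMW22a}. Closest in spirit to our work is that of Koutsos and Vianu~\cite{KV17}, who strengthen feedback freedom to obtain regular branching-time views of artifact systems. The idea of restricting dependencies across branches is theirs. All three conditions exclude a loop with guard $o^w>o^r$. For linear time, MCs can be combined with other arithmetic by sequential or variable-disjoint composition~\cite{FMW22a}, or by requiring MCs only in the iterated part of a formula~\cite{GGGW23}. For reactive synthesis, MCs, IPCs and bounded lookback give three separate decidable fragments~\cite{Winkler25}. Our condition lets order comparisons and general arithmetic act on the same variables in the same loops, and it comes with a converse and with tight complexity bounds.

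We borrow several techniques. The equivalences in Sec.~\ref{sec:mc} follow Ferrante and Rackoff~\cite{FR79}, and the lower bounds use formulas of Fischer and Rabin~\cite{FR74}. Our decomposition resembles the block-based variant of treedepth in~\cite{HJMSW22}. Checking a guessed value on a side branch is the device of~\cite{MT16} and \cite[Ex.~5]{FMW22}.

\section{Background}\label{sec:background}

Variables range over $\mathbb Z$, $\mathbb Q$ or $\mathbb R$. We call the last two sorts \emph{dense}. An \emph{atom} is a \emph{comparison} $e=e'$, $e<e'$ or $e\leq e'$ of linear expressions over one sort, or a \emph{congruence} $e\equiv_n e'$ of integer expressions with $n\geq1$. Coefficients are rational (integral for sort $\mathbb Z$) and written in binary. A \emph{constraint} is a boolean combination of atoms.

\subsection{Data-aware Dynamic Systems with Arithmetic}

\begin{definition}
A \emph{DDSA} $\BB$ consists of finite sets $B$ of control states, $B_F\subseteq B$ of final states and $V$ of variables, and finitely many transitions $(b,a,b')$ labeled by actions. Each action $a$ has a sort-preserving partial map $\src_a$ from $V$ to $V$. Variables outside its domain are \emph{fresh} for $a$. The constraint $\guard(a)$ may use $v^r$ for all $v\in V$, and $v^w$ for fresh $v$.
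\end{definition}

We write $k=|V|$ and assume $k\geq 1$. A \emph{configuration} $(b,\alpha)$ pairs a control state with an assignment to $V$. A transition $(b,a,b')$ gives a \emph{step} from $(b,\alpha)$ to $(b',\alpha')$ if $\alpha'(v)=\alpha(\src_a(v))$ for all non-fresh $v$, and $\guard(a)$ holds when $v^r$ is read as $\alpha(v)$ and $v^w$ as $\alpha'(v)$. A \emph{run} is a finite sequence of steps. It is \emph{final} if it ends in $B_F$.

In~\cite{FMW22}, and in Ex.~\ref{exa:auction}, $\src_a$ is the identity on the variables that are not written. Other maps abbreviate conjuncts $v^w=u^r$, so they add no expressive power. We allow them because our criterion can exploit declared copies. We fix no initial configuration.

\subsection{CTL$^*_f$}

State formulas $\chi$ and path formulas $\psi$ are given as follows, for constraints $c$ over $V$ and $b\in B$:
\[
\chi::=\top\mid c\mid b\mid\chi\wedge\chi\mid\neg\chi\mid\E\psi
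\qquad
\psi::=\chi\mid\psi\wedge\psi\mid\neg\psi\mid\X\psi\mid\G\psi\mid\psi\U\psi
\]
A configuration satisfies $\E\psi$ if some final run from it satisfies $\psi$ in the usual finite-trace semantics~\cite{dGV13}, and $\A\psi$ means $\neg\E\neg\psi$. A \emph{solution} for $\BB$ and $\chi$ maps each $b\in B$ to a constraint $K(b)$ such that $(b,\alpha)\models\chi$ iff $\alpha\models K(b)$. The \emph{verification problem} is to compute a solution. \emph{Model checking} is the decision problem whether a given rational configuration satisfies $\chi$.

Our bisimulations relate only configurations with equal control states, and they match steps that use the same transition.

\subsection{History Constraints}\label{sec:history}

The procedure $\chS(\chi)$ of~\cite{FMW22} works bottom-up. For each subformula $\E\psi$ and each control state it explores a product of $\BB$ with a finite automaton for $\psi$. Only these explorations can fail to terminate. A product node consists of a control state, an automaton state and a \emph{history constraint}, taken up to logical equivalence. We need two facts.
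\begin{compactitem}
\item A history constraint is given by a transition sequence from $b_0$ to $b_n$ and formulas $\vartheta_0,\dots,\vartheta_n$. It holds for a pair $(\alpha,\beta)$ of assignments iff some run along these transitions leads from $(b_0,\alpha)$ to $(b_n,\beta)$ and satisfies $\vartheta_i$ at each position $i$ \cite[Lem.~1]{FMW22}. Each $\vartheta_i$ is a conjunction of formulas $K(b_i)$ or $\neg K(b_i)$, where $K$ was computed for a state subformula of $\psi$.
\item If $\chS(\chi)$ terminates, it returns a solution \cite[Thm.~2]{FMW22}.
\end{compactitem}

\section{Branching Lookback}\label{sec:lookback}

A comparison is \emph{light} if it is $x=y$ for variables $x,y$, or $x<y$ or $x\leq y$ for dense variables $x,y$. All other comparisons are \emph{heavy}.

A branching-time property can take the same transition several times with different data. We therefore unfold the control graph with repetition. The \emph{computation tree} of $b\in B$ has a root labeled $b$. For each transition $(b',a,b'')$, every node labeled $b'$ has countably infinitely many children labeled $b''$. We write $s\leq t$ if $s$ is an ancestor of $t$ or $s=t$, and say that $t$ is \emph{below} $s$ if $s<t$.

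A \emph{cell} is a pair $x=(s,v)$ where $s$ is the root, or $v$ is fresh for the action leading to $s$. It stands for a newly chosen value. It is \emph{born} at $\bir(x)=s$, and its \emph{kind} is the pair of the label of $s$ and $v$. At a node $s$, the variable $v$ \emph{holds} $(s,v)$ if this is a cell. Otherwise it holds the cell that $\src_a(v)$ holds at the parent, for $a$ the action leading to $s$. In the guard leading to $s$, $v^r$ \emph{denotes} the cell held by $v$ at the parent, and $v^w$ denotes $(s,v)$.

\begin{definition}
The \emph{dependency graph} $G_b$ has the cells of the computation tree of $b$ as vertices. An edge between two distinct cells \emph{arises} at $s$ if both are denoted in one comparison of the guard leading to $s$. An edge is \emph{heavy} if it arises from some heavy comparison. The \emph{weight} of a path is its number of heavy edges. The \emph{branching lookback} $\bl(\BB)$ is the supremum of the weights of all paths in the graphs $G_b$, $b\in B$.
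\end{definition}

Graphs are undirected, paths repeat no vertex, and a path is \emph{heavy} if its weight is positive. Congruences and comparisons with a single variable create no edges.

To account for a property $\chi$, let $\BB_\chi$ extend $\BB$ by a non-final sink. For each atom of $\chi$, every state of $\BB$ gets a transition to the sink that tests the atom and changes no variable. We set $\bl(\BB,\chi)=\bl(\BB_\chi)$. This equals $\bl(\BB)$ if each comparison in $\chi$ has a single variable. Configurations that are bisimilar in $\BB_\chi$ agree on the atoms of $\chi$, and hence on all its state subformulas.

Two properties of $G_b$ are used throughout.
\begin{compactdesc}
\item[(Top)] Adjacent cells are born at comparable nodes. So the birth nodes of a nonempty connected set $C$ have a least element $\tp(C)$. The cells of $C$ born there are its \emph{oldest} cells.
\item[(Shift)] Permuting children of $s$ that belong to the same transition, together with their subtrees, induces an automorphism of $G_b$. It preserves heavy edges and kinds, and fixes all cells not born below $s$. Hence any finite walk can be \emph{shifted at $s$} so that its cells born below $s$ avoid a given finite set.
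\end{compactdesc}

\begin{definition}
A \emph{link} from $x$ to $y$ is a heavy path from $x$ to $y$ whose cells other than $x$ are born below $\bir(x)$. A \emph{pump} is a link between two cells of the same kind.
\end{definition}

\begin{lemma}\label{lem:link}
Links from $x$ to $y$ and from $y$ to $z$, of weights $m$ and $n$, yield a link from $x$ to $z$ of weight $m+n$. If some $G_b$ has a pump, then $\bl(\BB)=\infty$.
\end{lemma}
\begin{proof}
Shift the first link at $\bir(y)$ so that it meets the second only in $y$, and concatenate. For the second claim, note that only one variable holds a cell $x$ at $\bir(x)$. So the subgraph induced by $x$ and the cells born below $\bir(x)$ depends, up to isomorphism, only on the kind of $x$. A pump can therefore be appended to itself any number of times. \qed
\end{proof}

\paragraph{Decompositions.}
We next cut $G_b$ into parts that contain no heavy edges. For a connected graph $H$ with some heavy edges and a vertex $r$, let $\Reg(H,r)$ be the set of vertices that are not joined to $r$ by a heavy path. A \emph{block} is a maximal 2-connected subgraph or a bridge. It is \emph{heavy} if it contains a heavy edge.

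\begin{lemma}\label{lem:region}
The set $R=\Reg(H,r)$ is connected, contains $r$, and no heavy path of $H$ joins two of its vertices. Each component $C$ of $H-R$ has exactly one neighbor $c$ in $R$. Some heavy block within $C\cup\{c\}$ contains $c$, and each $y\in C$ is joined to $c$ by a heavy path within $C\cup\{c\}$.
\end{lemma}
\begin{proof}
All paths between two given vertices pass through the same blocks. By Menger's theorem, two distinct vertices of a block are joined by a path through any prescribed edge of that block. So two vertices are joined by a heavy path iff one of the blocks between them is heavy. Thus $R$ consists of the vertices reachable from $r$ through non-heavy blocks, which gives the first claim. Every edge leaving $R$ lies in a heavy block. If $C$ had two neighbors in $R$, some cycle would use edges of both a heavy and a non-heavy block, which is impossible. So $c$ separates $C$ from the remaining vertices, and every path from $c$ into $C$ starts in a heavy block within $C\cup\{c\}$. \qed
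\end{proof}

\begin{definition}
A \emph{decomposition} of $G_b$ is a forest of connected sets, called \emph{pieces}. The pieces of level $1$ are the components of $G_b$. In a piece $C$ of level $i$ we choose an oldest cell $r$, and call $R=\Reg(G_b[C],r)$ the \emph{region} of $C$. The components of $G_b[C]-R$ are the children of $C$ and have level $i+1$. The neighbor of a child in $R$ is its \emph{anchor}. The \emph{depth} is the supremum of all levels.
\end{definition}

If the depth is finite, the regions partition the cells. Let $N(C)$ be the set of neighbors of $C$ outside $C$. It is empty at level $1$, and $N(C')\subseteq N(C)\cup\{c\}$ for a child $C'$ with anchor $c$. The next lemma says that the cells of $N(C)$ are born no later than those of $C$. This is where the repetition in the computation tree matters.

\begin{lemma}\label{lem:time}
For every piece $C$ and $x\in N(C)$ we have $\bir(x)\leq\tp(C)$.
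\end{lemma}
\begin{proof}
By induction on the level. Assume the claim for $C$, with chosen cell $r$, and let $C'$ be a child with anchor $c$. It suffices to show $\bir(c)\leq\bir(y)$ for all $y\in C'$. Suppose this fails for $y$. Then $\bir(c)\neq\tp(C)$, so the parent $s$ of $\bir(c)$ satisfies $\tp(C)\leq s$. Take a path from $r$ to $y$ in $C$. Swap the subtree of $\bir(c)$ with that of a sibling for the same transition, chosen so that no cell of the path is born in the sibling's subtree. This automorphism fixes $r$, $y$ and $N(C)$. It thus preserves $C$, which is a component of $G_b-N(C)$. The image of the path joins $r$ and $y$ in $C$ and avoids $c$, contradicting Lem.~\ref{lem:region}. \qed
\end{proof}

A \emph{chain} is a finite sequence of pieces, each a child of the previous one.

\begin{lemma}\label{lem:chain}
If the pieces of a chain have $p$ different tops, there is a sequence of $\lceil p/2\rceil$ cells, each with a link to the next.
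\end{lemma}
\begin{proof}
Let the tops be $s_1<\dots<s_p$, let $C_i$ be the first piece with top $s_i$, and let $y$ be a cell of the last piece. Fix a path in $C_i$ from an oldest cell to $y$, and let $w_i$ be its last cell born at $s_i$. We link $w_i$ to $w_{i+2}$.

The parent $C$ of $C_{i+2}$ has top $s_{i+1}$. Let $r$ be its chosen cell and $c$ the anchor of $C_{i+2}$. Lem.~\ref{lem:region} gives a heavy path $P$ from $c$ to $w_{i+2}$ with $P-c\subseteq C_{i+2}$. All cells of $P-c$ are born below $s_{i+1}$. Walk from $w_i$ along the fixed path to $y$, and then within $C$ to $r$. Shift this walk at $s_{i+1}$ so that it avoids $P-c$, which leaves its ends unchanged. Continue within the region of $C$ to $c$. The resulting walk contains a path from $w_i$ to $c$ that avoids $P-c$, and all its cells after $w_i$ are born below $s_i$. Appending $P$ gives the link. \qed
\end{proof}

\begin{theorem}\label{thm:structure}
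The following are equivalent, and decidable in polynomial time:
\begin{compactenum}[(a)]
\item $\bl(\BB)$ is finite;
\item no graph $G_b$ has a pump;
\item every $G_b$ has a decomposition of depth at most $2|B|k^2$.
\end{compactenum}
\end{theorem}
\begin{proof}
Lem.~\ref{lem:link} shows that (a) implies (b). Assume (b) and take any decomposition. By Lem.~\ref{lem:link}, the cells obtained from Lem.~\ref{lem:chain} have different kinds. So a chain has at most $2|B|k$ tops. At most $k$ of its pieces share a top, since their chosen cells are distinct and born at that node. This gives (c).

Assume (c), and let $W_i$ be the supremum of the path weights in pieces of level $i$, or $0$ if there are none. A child has only one neighbor in its parent. So a path in a piece consists of a path in the region, at most two paths in children, and at most two connecting edges. Hence $W_i\leq 2W_{i+1}+2$, and (a) follows. The algorithm is given in App.~\ref{app:proofs}. \qed
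\end{proof}

\begin{example}
The auction of Ex.~\ref{exa:auction} has no pump. The ends of a pump would be born at nodes labeled $\m{run}$, and it could not contain a cell of $p$. Once these cells are deleted, the fees that belong to one offer are adjacent only to that offer and, by non-heavy edges, to one another. So a path between two offers visits only offers and has weight $0$. A link that starts at a fee cannot visit its offer, which is born no later, so it would have weight $0$ too.

If $\m{bid}$ left the fee unchanged, there would be a pump: $\m{haggle}$ joins an offer to a new fee, and after the next bid, $\m{sell}$ joins this fee to the new offer.
\end{example}

With more care in the choice of oldest cells, the depth depends on the branching lookback alone. We need this only for the \textsc{PSpace} bound, and prove it in App.~\ref{app:proofs}.

\begin{lemma}\label{lem:fixed}
If $\bl(\BB)\leq L$, every $G_b$ has a decomposition of depth at most $4(L+1)^2(L^3+1)$.
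\end{lemma}

\section{Model Checking Procedure}\label{sec:mc}

Our main result removes the termination hypothesis from \cite[Thm.~2]{FMW22} for all inputs of finite branching lookback.

\begin{theorem}\label{thm:main}
If $\bl(\BB,\chi)$ is finite, then bisimilarity in $\BB_\chi$ has finitely many classes, and $\chS(\chi)$ terminates and returns a solution.
\end{theorem}

The idea is that the cells in the region of a piece $C$ see each other only through light comparisons. All other constraints act on them as unary predicates with parameters $N(C)$. So the precision needed to compare assignments grows once per level, and not once per step of a run. We define these precisions and prove two lemmas before we turn to the theorem. All graphs in this section are those of $\BB_\chi$.

After clearing denominators, each comparison in a guard is a sign condition on a linear expression with integer coefficients. Let $n_0\geq2$ and $M_0\geq1$ be the least bounds on the number of variables and on the absolute value of the constant term in these expressions. Let $\Gamma_0$ consist of $1$, their coefficients, and the negatives of all these. Let $m_0$ be the product of all moduli. For $j\geq0$, let $\Sigma_j$ be the set of nonzero sums of at most $n_j$ elements of $\Gamma_j$, with repetition, and let $A_j=\max\Sigma_j$. Put
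\begin{align*}
n_{j+1}&=2n_j, & M_{j+1}&=2A_jM_j+(2k+1)A_j^2m_j,\\
\Gamma_{j+1}&=\{\sigma a\mid\sigma\in\Sigma_j,\ a\in\Gamma_j\}, & m_{j+1}&=m_j\cdot\lcm(\Sigma_j).
\end{align*}
If there are no integer variables, we take $m_j=1$ for all $j$ instead.

\begin{definition}
A \emph{$j$-form} is an expression $a_1x_1+\dots+a_nx_n+c$ with $n\leq n_j$, $a_i\in\Gamma_j$, $c\in\mathbb Z$ and $|c|\leq M_j$. The variables $x_i$ have one sort and need not be distinct. Tuples of numbers of the same length and sorts satisfy $\bar z\approx_j\bar z'$ if every $j$-form in their entries has the same sign on both, and corresponding integer entries are congruent modulo $m_j$.
\end{definition}

On tuples of fixed length, $\approx_j$ has finitely many classes. It passes to corresponding subtuples, and $\approx_{j+1}$ refines $\approx_j$. Already $\approx_0$ preserves all light comparisons and all guard atoms, whichever entries are substituted for their variables.

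\begin{lemma}\label{lem:extend}
Let $\bar z\approx_{j+1}\bar z'$. Let $y_1,\dots,y_n$ and $y_1',\dots,y_n'$, with $n<2k$, be numbers of one sort that satisfy the same light comparisons, and let $(\bar z,y_i)\approx_j(\bar z',y_i')$ for all $i$. Then for every $u$ of this sort there is $u'$ such that $(\bar z,u)\approx_j(\bar z',u')$, and $(\bar y,u)$ and $(\bar y',u')$ satisfy the same light comparisons.
\end{lemma}
\begin{proof}
A $j$-form in $(\bar z,u)$ that depends on $u$ equals $\sigma u+p(\bar z)$, where $\sigma\in\Sigma_j$ and $p$ is a $j$-form. Call $-p(\bar z)/\sigma$ its \emph{root}. Let $h=(2k+1)m_j$. For two roots and an integer $l$ with $|l|\leq h$, the expression
\[
\sigma\tau\,(-p/\sigma+q/\tau-l)=-\tau p+\sigma q-\sigma\tau l
\]
is a $(j{+}1)$-form. So the difference of two roots compares with $l$ in the same way at $\bar z$ and at $\bar z'$. In particular the roots are ordered alike, and they cut the line into corresponding \emph{segments}, which are points and open intervals. We have $(\bar z,u)\approx_j(\bar z',u')$ iff $u$ and $u'$ lie in corresponding segments and, for integers, $u\equiv_{m_j}u'$.

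If $u=y_i$, take $u'=y_i'$. Otherwise let $I$ be the segment of $u$, and $I'$ the corresponding one. Then $y_i\in I$ iff $y_i'\in I'$. For a dense sort, take the only point of $I'$ if $I$ is a point. If $I$ is open, choose $u'\in I'$ placed among the $y'_i$ as $u$ is among the $y_i$.

For integers, let $J\subseteq I$ and $J'\subseteq I'$ consist of the integers congruent to $u$ modulo $m_j$. Again $y_i\in J$ iff $y_i'\in J'$, and we need an element of $J'$ different from all $y_i'$. If $I$ is longer than $h$, so is $I'$, and $|J'|\geq2k>n$. Suppose that $I$ has length at most $h$. The integer entries of $\bar z$ and $\bar z'$ agree modulo $m_j\lcm(\Sigma_j)$, so corresponding roots differ by multiples of $m_j$. The lengths of $I$ and $I'$ thus differ by an integer. They also compare alike with all integers from $0$ to $h$, so they are equal. Hence $J'$ is a translate of the finite set $J$. As the $y_i$ do not exhaust $J$, the $y_i'$ do not exhaust $J'$. \qed
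\end{proof}

The next lemma carries tuples $\bar\pi,\bar\pi'$ of extra parameters. They will be the final assignments of two runs.

\begin{lemma}\label{lem:bisim}
Let $G_b$ have a decomposition of depth at most $d$, and let $(\bar\pi,\alpha)\approx_d(\bar\pi',\alpha')$. Then some bisimulation relates $(b,\alpha)$ and $(b,\alpha')$, and the assignments $\beta,\beta'$ of any pair in it satisfy $(\bar\pi,\beta(v))\approx_0(\bar\pi',\beta'(v))$ for all $v\in V$.
\end{lemma}
\begin{proof}
A \emph{position} is a triple $(s,f,f')$, where $s$ is a node and $f,f'$ assign numbers to the cells born at nodes $\leq s$, such that:
\begin{compactenum}[(i)]
\item if such a cell $x$ lies in the region of a piece $C$ of level $i$, then
\[
(\bar\pi,f(N(C)),f(x))\approx_{d-i}(\bar\pi',f'(N(C)),f'(x));
\]
\item any two cells that are held at $s$ and lie in the same region satisfy the same light comparisons under $f$ and $f'$.
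\end{compactenum}
By Lem.~\ref{lem:time}, $f$ and $f'$ are defined on $N(C)$ in (i). A position determines two configurations, by reading off the cells held at $s$. The root with $\alpha$ and $\alpha'$ is a position, and (i) gives the last claim of the lemma. It remains to show that these pairs of configurations form a bisimulation.

By symmetry, consider a step from the first configuration. Choose a child $s'$ of $s$ for its transition, and extend $f$ by the values written. We extend $f'$ to the cells born at $s'$ one at a time, in order of increasing level of their regions. We maintain (i), and we maintain (ii) for all cells that are held at $s$, or are born at $s'$ and already treated.

Let $x$ be the next cell, in the region $R$ of a piece $C$ of level $i$. Then
\[
(\bar\pi,f(N(C)))\approx_{d-i+1}(\bar\pi',f'(N(C))).
\]
For $i=1$ this says $\bar\pi\approx_d\bar\pi'$. For $i>1$ it follows from (i) for the anchor of $C$, which is born at a node $\leq s'$ and lies in a region of level $i-1$. Fewer than $2k$ cells of $R$ are held at $s$ or have been treated in this step. Lem.~\ref{lem:extend}, applied to their values, provides $f'(x)$.

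Finally we check that every atom of the guard has the same truth value under $f$ and $f'$. Congruences are preserved, since by (i) integer cells agree modulo $m_0$. The cells denoted in a comparison form a clique. Let $x$ be one whose region $R$ has the largest level, and let $C$ be the piece of $R$. All cells of the clique then lie in $R\cup N(C)$. If $x$ is the only one in $R$, the comparison is preserved by (i). Otherwise it is light, because $R$ contains no heavy edge, and it is preserved by (ii). So $f'$ describes a matching step, and $(s',f,f')$ is a position. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:main}]
By Thm.~\ref{thm:structure}, there is $d$ such that all $G_b$ have decompositions of depth at most $d$. By Lem.~\ref{lem:bisim} without parameters, $\alpha\approx_d\alpha'$ implies that $(b,\alpha)$ and $(b,\alpha')$ are bisimilar. This proves the first claim.

We show termination by induction on subformulas, using the facts from Sec.~\ref{sec:history}. Consider a history constraint $\varphi$ in a product for $\E\psi$. The maps computed for the state subformulas of $\psi$ are solutions, so each $\vartheta_i$ is invariant under bisimilarity. Let $(\alpha,\beta)$ satisfy $\varphi$, and let $(\alpha,\beta)\approx_d(\alpha',\beta')$. Apply Lem.~\ref{lem:bisim} with $\bar\pi=\beta$ and $\bar\pi'=\beta'$. The run witnessing $\varphi$ is matched by a run from $\alpha'$ that uses the same transitions and satisfies all $\vartheta_i$. Its last assignment $\beta''$ satisfies $(\beta,\beta(v))\approx_0(\beta',\beta''(v))$ for all $v$. As $\approx_0$ preserves equalities, $\beta''=\beta'$. So $(\alpha',\beta')$ satisfies $\varphi$.

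Every history constraint in the product thus defines a union of $\approx_d$-classes of $2k$-tuples. There are finitely many such unions, so the product is finite. Hence the procedure terminates, and its result is a solution. \qed
\end{proof}

\section{Decidability of DDSA Classes}\label{sec:classes}

\noindent\textbf{Monotonicity and periodicity constraints.}
An MC compares two dense variables, or a variable and a constant. An IPC is an equality of integer variables, a comparison with a constant, or a congruence. None of these creates a heavy edge. So the decidability results \cite[Thms.~3 and~4]{FMW22} are covered by the case $\bl(\BB,\chi)=0$ of Thm.~\ref{thm:main}.

\medskip
\noindent\textbf{Classes closed under refinement.}
A condition on data dependencies should remain true when control states are duplicated, or when guards are changed without adding a dependency. The following notion makes this precise.

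\begin{definition}
A DDSA $\BB'$ \emph{refines} $\BB$ if it has the same variables, and there is a map $h$ from its control states to those of $\BB$ as follows. For each transition $(b,a',b')$ of $\BB'$ there is a transition $(h(b),a,h(b'))$ of $\BB$ such that $\src_{a'}=\src_a$, and any two distinct variables that occur together in a (heavy) comparison of $\guard(a')$ also occur together in a (heavy) comparison of $\guard(a)$. Final states are not restricted.
\end{definition}

Each dependency graph of $\BB'$ then embeds into one of $\BB$, with heavy edges going to heavy edges. So $\bl(\BB')\leq\bl(\BB)$.

\begin{theorem}\label{thm:undec}
If $\bl(\BB)=\infty$, there are a refinement $\BB'$ of $\BB$ and a CTL property $\chi$, with only control states as atoms, such that it is undecidable which configurations of $\BB'$ satisfy $\chi$. In particular, there is no solution for $\BB'$ and $\chi$.
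\end{theorem}
\begin{proof}
By Thm.~\ref{thm:structure} there is a pump $P$ from $x$ to $y$, both of some kind $(b,v)$. As in Lem.~\ref{lem:link}, we may assume that $x$ is born at the root of the tree of $b$. Fix a heavy edge $e$ of $P$. For each edge of $P$, fix a node where it arises and two guard variables that produce it there, using a heavy comparison for $e$. Let $S$ be the finite tree formed by these nodes, $t=\bir(y)$, and all their ancestors. As $P-x$ is connected and born below the root, the root has a single child $s_1$ in $S$. The nodes from $s_1$ to $t$ form the \emph{trunk}.

We first show how to simulate programs with one variable. Let $\Pi$ be a finite directed graph with an initial location, whose arcs $g$ carry constraints $\rho_g(X,Y)$ between an old and a new value. The control states of $\BB'$ are $\mathit{in}$ and all pairs $(g,s)$ of an arc and a non-root node of $S$. All are final. Let $h(\mathit{in})=b$, and let $h(g,s)$ be the label of $s$. The transitions are as follows:
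\begin{compactitem}
\item for $s\neq s_1$ with parent $s'$, from $(g,s')$ to $(g,s)$;
\item from $(g',t)$ to $(g,s_1)$, if $g'$ ends where $g$ starts;
\item from $\mathit{in}$ to $(g,s_1)$, if $g$ starts at the initial location.
\end{compactitem}
A transition into $(g,s)$ has the map $\src$ of the action leading to $s$. Its guard has one conjunct for each edge of $P$ fixed at $s$. For $e$ this is $\rho_g$, applied to the two variables in the direction of $P$. For any other edge it is the equality of the two variables. Then $\BB'$ refines $\BB$.

The following formulas say that all side branches can be executed. For $s$ off the trunk, put $\theta_{g,s}=(g,s)\wedge\bigwedge_{s'}\E\X\theta_{g,s'}$, where $s'$ ranges over the children of $s$ in $S$. For $s$ on the trunk, use the same formula with $s'$ ranging over the children off the trunk. For a set $F$ of arcs, let $\mathit{on}_F$ be the disjunction of all $\theta_{g,s}$ with $g\in F$ and $s$ on the trunk.

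Consider a run through the trunk of $g$ that satisfies $\theta_{g,s}$ at every node $s$. Together with witnesses for the side branches, it amounts to an assignment to the cells of $S$ that satisfies all guards. The guards say exactly that the cells of $P$ before $e$ are equal, that those after $e$ are equal, and that the two values satisfy $\rho_g$. So such a run can change $v$ from $X$ to $Y$ iff $\rho_g(X,Y)$ holds, whatever the values of the other variables.

Now take a two-counter machine for which halting from counter values $(n,0)$ is undecidable~\cite{Minsky67}. We encode $(c_1,c_2)$ by $2^{c_1}3^{c_2}$ and let $p\in\{2,3\}$ stand for a counter. The instructions are locations of $\Pi$, joined by a set $F$ of \emph{main} arcs. An increment is an arc $Y=pX$. A conditional decrement at $q$ has arcs $Y=X$ to new locations $q_i$, for $0\leq i<p$, which guess the residue of $X$ modulo $p$. From $q_0$ an arc $pY=X$ leads to the nonzero successor of $q$. From each other $q_i$ an arc $Y=X$ leads to the zero successor.

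A set $T$ of \emph{test} arcs checks the guesses. From $q_i$ an arc $Y=X$ leads to a new location, which has a loop $Y=X-p$ and an arc $X=i$ to a location $\mathit{yes}$. From a positive integer $X$ at $q_i$, test arcs can reach $\mathit{yes}$ iff $X\equiv_p i$. This holds over all three domains.

Write $\m{guess}$, $\m{yes}$ and $\m{halt}$ for the disjunctions of the states $(g,t)$ where $g$ enters some $q_i$, $\mathit{yes}$, and the halting instruction, respectively. Put
\begin{align*}
\mathit{check}&=\m{guess}\to\E\X\E\big(\mathit{on}_T\U(\mathit{on}_T\wedge\m{yes})\big),\\
\chi&=\E\X\E\big((\mathit{on}_F\wedge\mathit{check})\U(\mathit{on}_F\wedge\m{halt})\big).
\end{align*}
Then $\chi$ holds at $\mathit{in}$ with $v=2^n$ iff the machine halts from $(n,0)$. A solution would decide this. \qed
\end{proof}

Thms.~\ref{thm:main} and~\ref{thm:undec} together give an exact boundary.

\begin{corollary}\label{cor:max}
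Let $\mathcal K$ be a class of DDSAs closed under refinement, and consider properties whose comparisons have a single variable. The verification problem is solvable for all such properties and all members of $\mathcal K$ iff every member has finite branching lookback.
\end{corollary}

This is a statement about classes. A single system with a pump may still be verifiable because of its particular guards or control graph, as flat systems show. The road fine process of \cite[Ex.~1]{FMW22} also has a pump, since its test $t\geq a+e$ joins one payment to the amounts before and after a penalty. So no decidable class closed under refinement contains that model as written.

\section{Complexity}\label{sec:complexity}

\begin{theorem}\label{thm:complexity}
Model checking for inputs with finite $\bl(\BB,\chi)$ is
\begin{compactenum}[(1)]
\item \textsc{ExpSpace}-complete if all variables are dense;
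\item \textsc{2ExpSpace}-complete if integer variables are allowed;
\item \textsc{PSpace}-complete, for any sorts, if $\bl(\BB,\chi)\leq L$ for a fixed $L\geq0$.
\end{compactenum}
\end{theorem}

The lower bounds need counters, but an increment in a loop would create a pump. We avoid this by comparing two numbers without joining them by a path. Call a first-order formula $\varphi(x,y)$ \emph{split} if its free and bound variables can be given two colors, with $x$ and $y$ colored differently, so that no atom contains both colors.

\begin{lemma}\label{lem:split}
For $n\geq2$ one can construct split formulas $\Eq_1$ and $\Eq_2$ of linear arithmetic, in time polynomial in $n$, with these properties. Over each of the three domains, $\Eq_1(x,y)$ holds iff $x$ and $y$ are equal natural numbers below $2^{2^n}$. Over $\mathbb Z$, $\Eq_2(x,y)$ holds iff $x\equiv_\Lambda y$, for some $\Lambda\geq 2^{2^{2^n}-1}$.
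\end{lemma}
\begin{proof}
Fischer and Rabin~\cite{FR74} construct a formula $\Mult(p,q,z)$ of size polynomial in $n$ which says that $p$ is a natural number below $2^{2^n}$ and $pq=z$. It starts from $p\in\{0,1\}$ and squares the bound $n$ times. Each time it writes $p=p_1p_2+p_3+p_4$ and $z=p_1(p_2q)+p_3q+p_4q$, and merges the recursive calls into one by universal quantification. This works over all three domains. Put $\Nat(p)=\Mult(p,0,0)$.

In the following formulas, $y$ and the primed variables have the second color, as do the variables bound inside $\Mult$ and $\Nat$ when applied to them. The formula
\begin{align*}
\Eq_0(x,y)={}&\exists\bar a\,\bar a'.\ x=a_0+\dots+a_n\wedge y=a'_0+\dots+a'_n\wedge{}\\
&\textstyle\bigwedge_{i\leq n}\big((a_i=0\wedge a_i'=0)\vee(a_i=2^i\wedge a_i'=2^i)\big)
\end{align*}
defines equality on the natural numbers below $2^{n+1}$. Let
\begin{align*}
\Eq_1(x,y)={}&\Nat(x)\wedge\Nat(y)\wedge\forall p.\,\big(\Nat(p)\wedge0<p<2^{n+1}\to{}\\
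&\quad\exists p'\,q\,q'\,r\,r'.\ \Eq_0(p,p')\wedge\Eq_0(r,r')\wedge\Nat(q)\wedge\Nat(q')\wedge{}\\
&\qquad\Mult(p,q,x-r)\wedge\Mult(p',q',y-r')\big),\\
\Eq_2(x,y)={}&\forall p.\,\big(\Nat(p)\wedge 0<p\to\exists p'\,q\,q'\,r\,r'.\ \Eq_1(p,p')\wedge\Eq_1(r,r')\wedge{}\\
&\qquad\Mult(p,q,x-r)\wedge\Mult(p',q',y-r')\big).
\end{align*}
The formula $\Eq_1$ says that $x$ and $y$ are natural numbers below $2^{2^n}$ that agree modulo every positive $p<2^{n+1}$. Over $\mathbb Z$, $\Eq_2$ says that $x$ and $y$ agree modulo every positive $p<2^{2^n}$. Both claims follow because $\lcm(1,\dots,m)\geq2^m$ for $m\geq7$~\cite{Nair82}. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:complexity}]
\emph{Upper bounds.}
Suppose that all dependency graphs of $\BB_\chi$ have decompositions of depth at most $d$. Form a finite system whose states are pairs of a control state and an $\approx_d$-class of assignments. It has a step between two states if some of their members do. By Lem.~\ref{lem:bisim}, all members of a state are bisimilar, so each configuration is bisimilar to its state. We can therefore evaluate $\chi$ on the finite system.

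Let $\ell$ bound the input size, $n_d$, and the bit lengths of $A_d$, $M_d$ and $m_d$. Membership in $\Gamma_j$ and $\Sigma_j$ can be tested recursively in space polynomial in $\ell$. Within such space we can thus enumerate the $d$-forms and test $\approx_d$.

Consider an $\approx_d$-class of $2k$-tuples, and replace each integer variable $x$ by $m_dx+r$ for its residue $r$. Sort by sort, the class is then defined by linear equations and strict inequalities with coefficients of $O(\ell)$ bits. A solvable system of this kind has a solution of size polynomial in $k$ and $\ell$, over $\mathbb Q$ as over $\mathbb Z$, however many inequalities it has \cite[Thm.~10.2, Cor.~17.1b]{Schrijver86}. So states and steps of the finite system have representatives of polynomial size, and steps can be tested in polynomial space. A subformula $\E\psi$ asks for reachability in the product with an automaton for $\psi$, whose states have polynomial size~\cite{dGV13}. By Savitch's theorem and recursion on subformulas, model checking needs space polynomial in $\ell$.

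It remains to estimate $\ell$. We have $n_d=2^dn_0$, $A_{j+1}=2A_j^2$, and
\[
\log m_{j+1}\leq\log m_j+|\Sigma_j|\log A_j .
\]
The bit length of $M_d$ is polynomial in $d$, the input size, $\log A_d$ and $\log m_d$. By Thm.~\ref{thm:structure}, $d$ can be taken polynomial, so $n_d$ and $\log A_d$ are at most exponential. In case (1), $m_d=1$ and $\ell$ is exponential. In case (2), $|\Sigma_j|\leq2A_j$ shows that $\ell$ is doubly exponential.

In case (3), $d$ is a constant by Lem.~\ref{lem:fixed}. At a child of the root, the variables of a heavy comparison denote distinct cells that form a clique of heavy edges. So $n_0\leq\max(2,L+1)$, and $n_d$ is a constant. Since $|\Sigma_j|\leq(|\Gamma_j|+1)^{n_j}$ and $|\Gamma_{j+1}|\leq|\Sigma_j|\,|\Gamma_j|$, all these sets have polynomial size. Hence $\ell$ is polynomial.

\emph{Lower bounds.}
For (3), a linear bounded automaton is simulated with one variable per tape position and comparisons with constants only. The branching lookback is then $0$.

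A Turing machine with space bound $s$ can be simulated by a three-counter machine whose counters stay below $2^{O(s)}$~\cite{FMR68}. So halting from zero counters is \textsc{ExpSpace}-hard for machines whose counters stay below $2^{2^n}$, and \textsc{2ExpSpace}-hard for the bound $2^{2^{2^n}-1}$, with $n$ in unary. Let $\Eq$ be $\Eq_1$ in the first case and $\Eq_2$ in the second.

We keep the counters in variables $x_1,x_2,x_3$ and make all states final. The \emph{main} states follow the machine, and some of them carry \emph{checks}. An increment writes an arbitrary value to $y$, checks $\Eq(x_i+1,y)$, and then copies $y$ to $x_i$ by means of $\src$. A decrement does the same with the checks $\neg\Eq(x_i,0)$ and $\Eq(x_i,y+1)$. A zero test checks $\Eq(x_i,0)$.

For a check with prenex form $Q_1z_1\dots Q_lz_l.\,\varphi$, we attach to its main state a side branch of new states $e_1,\dots,e_{l+1}$. For $i\leq l$, the step into $e_i$ writes an arbitrary value to $z_i$. The step into $e_{l+1}$ has guard $\varphi$. Let $\theta_{l+1}=\E\X e_{l+1}$. Let $\theta_i=\E\X(e_i\wedge\theta_{i+1})$ if $Q_i=\exists$, and $\theta_i=\neg\E\X(e_i\wedge\neg\theta_{i+1})$ otherwise. Then $\theta_1$ holds at the main state iff the check does. Let $\mathit{ok}$ say that the current state is a main state whose checks hold. The machine halts iff $\E(\mathit{ok}\U\m{halt})$ holds at the first instruction with all variables zero.

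Finally, the system has no pump. The ends of a pump would be distinct cells born at main states, since only these states lie on cycles. No edge joins two such cells, as the checks are split. A connected set of cells born on side branches belongs to one check started at one node, and has one color. It therefore has at most one neighbor born at a main state, namely the cell of $x_i$ or that of $y$. So no path joins two distinct cells born at main states. By Thm.~\ref{thm:structure}, the branching lookback is finite. \qed
\end{proof}

\section{Conclusion}

Finite branching lookback is a condition on DDSAs that can be tested in polynomial time and guarantees termination of the \CTLsf{} procedure of~\cite{FMW22}. It covers MC and IPC systems, allows general linear arithmetic inside loops, and defines the largest decidable class closed under refinement. We also determined the complexity of model checking, both for the whole class and for each fixed bound.

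Some questions remain. The upper bounds use a direct algorithm on a finite quotient, which we have not implemented, and the cost of the symbolic procedure in practice may be quite different. A change of variables can remove a pump, and it would be useful to find such changes automatically. It would also be interesting to locate the corresponding boundary for linear-time properties, and for systems with a read-only database.

\begin{thebibliography}{19}

\bibitem{Cerans94}
\v{C}er\={a}ns, K.: Deciding properties of integral relational automata. In: Proc. ICALP. LNCS, vol.~820, pp. 35--46 (1994)

\bibitem{CGGGLS06}
Chudnovsky, M., Geelen, J., Gerards, B., Goddyn, L., Lohman, M., Seymour, P.: Packing non-zero $A$-paths in group-labelled graphs. Combinatorica \textbf{26}(5), 521--532 (2006)

\bibitem{DDV12}
Damaggio, E., Deutsch, A., Vianu, V.: Artifact systems with data dependencies and arithmetic. ACM Trans. Database Syst. \textbf{37}(3) (2012)

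\bibitem{dGV13}
De Giacomo, G., Vardi, M.Y.: Linear temporal logic and linear dynamic logic on finite traces. In: Proc. IJCAI, pp. 854--860 (2013)

\bibitem{DFGD10}
Demri, S., Finkel, A., Goranko, V., van Drimmelen, G.: Model-checking CTL$^*$ over flat Presburger counter systems. J. Appl. Non-Class. Log. \textbf{20}(4), 313--344 (2010)

\bibitem{FMW22}
Felli, P., Montali, M., Winkler, S.: CTL$^*$ model checking for data-aware dynamic systems with arithmetic. In: Proc. IJCAR (2022). Numbering refers to arXiv:2205.08976

\bibitem{FMW22a}
Felli, P., Montali, M., Winkler, S.: Linear-time verification of data-aware dynamic systems with arithmetic. In: Proc. AAAI (2022). arXiv:2203.07982

\bibitem{FR79}
Ferrante, J., Rackoff, C.W.: The Computational Complexity of Logical Theories. Lecture Notes in Mathematics, vol.~718. Springer (1979)

\bibitem{FR74}
Fischer, M.J., Rabin, M.O.: Super-exponential complexity of Presburger arithmetic. In: Complexity of Computation. SIAM-AMS Proc., vol.~7, pp. 27--41 (1974)

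\bibitem{FMR68}
Fischer, P.C., Meyer, A.R., Rosenberg, A.L.: Counter machines and counter languages. Math. Syst. Theory \textbf{2}(3), 265--283 (1968)

\bibitem{Gascon09}
Gascon, R.: An automata-based approach for CTL$^*$ with constraints. Electron. Notes Theor. Comput. Sci. \textbf{239}, 193--211 (2009)

\bibitem{GGGW23}
Geatti, L., Gianola, A., Gigante, N., Winkler, S.: Decidable fragments of LTL$_f$ modulo theories. In: Proc. ECAI (2023). arXiv:2307.16840

\bibitem{HJMSW22}
Huynh, T., Joret, G., Micek, P., Seweryn, M.T., Wollan, P.: Excluding a ladder. Combinatorica \textbf{42}(3), 405--432 (2022)

\bibitem{KV17}
Koutsos, A., Vianu, V.: Process-centric views of data-driven business artifacts. J. Comput. Syst. Sci. \textbf{86}, 82--107 (2017)

\bibitem{MT16}
Mayr, R., Totzke, P.: Branching-time model checking gap-order constraint systems. Fundam. Inform. \textbf{143}(3--4), 339--353 (2016)

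\bibitem{Minsky67}
Minsky, M.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\bibitem{Nair82}
Nair, M.: On Chebyshev-type inequalities for primes. Amer. Math. Monthly \textbf{89}(2), 126--129 (1982)

\bibitem{Schrijver86}
Schrijver, A.: Theory of Linear and Integer Programming. Wiley (1986)

\bibitem{Winkler25}
Winkler, S.: First-order LTL$_f$ synthesis with lookback (extended version). arXiv:2508.18149 (2025)

\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[of the polynomial-time claim in Thm.~\ref{thm:structure}]
We decide whether there is a pump. Call a path in $G_b$ \emph{inner} if none of its interior cells is born at the root. A \emph{fact} is a tuple $(b,u,v,\varepsilon)$ with $u\neq v$ in $V$ and $\varepsilon\in\{0,1\}$. It is \emph{true} if $G_b$ has an inner path of weight at least $\varepsilon$ between the root cells of $u$ and $v$.

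Let $\Phi$ be a set of facts and $e=(b,a,b')$ a transition. Write $\hat v$ for $v^w$ if $v$ is fresh, and for $\src_a(v)^r$ otherwise. The graph $H_e(\Phi)$ has as vertices all $v^r$, and all $v^w$ with $v$ fresh. It has the edges given by the comparisons of $\guard(a)$. For each $(b',u,v,\varepsilon)\in\Phi$ with $\hat u\neq\hat v$ it also has an edge $\hat u\hat v$, which is heavy if $\varepsilon=1$. A path in $H_e(\Phi)$ is \emph{inner} if all its interior vertices have the form $v^w$.

Let $\Phi^*$ be the set of true facts. Let $s$ be a child of the root for $e$, and identify the vertices of $H_e(\Phi^*)$ with the cells they denote at $s$. We claim for $\varepsilon\in\{0,1\}$:
\begin{quote}
($\star$) Two vertices are joined in $H_e(\Phi^*)$ by an inner path of weight at least $\varepsilon$ iff they are joined by such a path in the part of $G_b$ that arises at nodes $\geq s$.
\end{quote}
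Given a path in $H_e(\Phi^*)$, replace each edge that stems from a fact by a copy of a witnessing path. Shifting at $s$ makes the interiors of these copies disjoint. Conversely, cut a path in $G_b$ at the vertices of $H_e(\Phi^*)$. Each part is an edge arising at $s$, or it joins two cells held at $s$ by edges and interior cells from below $s$. In the second case it is a copy of an inner path of $G_{b'}$ and witnesses a fact. This proves ($\star$).

By (Top), an inner path between root cells arises in the subtree of one child. Use ($\star$) and induct on the depth at which the edges of a witness arise. It follows that $\Phi^*$ is the least set $\Phi$ closed under this rule: if $H_e(\Phi)$ has an inner path of weight at least $\varepsilon$ between distinct $u^r$ and $v^r$, then $(b,u,v,\varepsilon)\in\Phi$. The existence of a heavy path can be read off the blocks, as in Lem.~\ref{lem:region}, and there are at most $2|B|k^2$ facts. So $\Phi^*$ is computable in polynomial time.

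Now define a directed graph $D$ on $B\times V$. A transition $e=(b,a,b')$ gives an arc from $(b,u)$ to $(b',v)$ if $\src_a(v)=u$, or if $v$ is fresh and $H_e(\Phi^*)$ has an inner path from $u^r$ to $v^w$. The arc is heavy if this path can be chosen heavy. It suffices to show that there is a pump iff some closed walk in $D$ has a heavy arc.

Given such a walk, rotate it so that it ends with a heavy arc, at $(b,v)$. Follow its transitions from the root of the tree of $b$, starting with the root cell of $v$. In each step, choose a child in whose subtree no cell used so far is born. An arc either keeps the current cell or, by ($\star$), extends the path within that subtree to a newly born cell. The result is a pump.

Conversely, let $P$ be a pump from $x$ to $y$, of kind $(b,v)$. Let $s_0,\dots,s_n$ be the nodes from $\bir(x)$ to $\bir(y)$, and let $x_i$ be the last cell of $P$ not born below $s_i$. Then $x_0=x$ and $x_n=y$. For $i<n$, the cell $x_i$ is adjacent to a cell born below $s_i$, so it is held at $s_i$. We choose variables $v_i$ holding $x_i$ at $s_i$, going backwards from $v_n=v$.
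\begin{compactitem}
\item If $x_i=x_{i+1}$, let $v_i=\src_a(v_{i+1})$, for $a$ the action leading to $s_{i+1}$.
\item Otherwise $x_{i+1}$ is born at $s_{i+1}$, and by (Top) the part of $P$ from $x_i$ to $x_{i+1}$ arises at nodes $\geq s_{i+1}$. Its first edge arises from a comparison, which we take heavy if the edge is heavy. Tracing $x_i$ back from this comparison gives a variable $v_i$ that holds $x_i$ at $s_i$, and ($\star$) gives an arc.
\end{compactitem}
Only $v$ holds $x$ at $s_0$, so $v_0=v$ and the walk is closed. The parts cover $P$, so one of the arcs is heavy. \qed
\end{proof}

For a vertex set $A$ of a finite graph, an \emph{$A$-path} has two distinct ends in $A$ and no other vertex in $A$. Chudnovsky et al.~\cite{CGGGLS06} prove that if the oriented edges are labeled by elements of a group, then there are either $n$ vertex-disjoint $A$-paths of nonzero total label, or at most $2n-2$ vertices that meet all such paths. Label the heavy edges by distinct basis vectors of a vector space over $\mathbb Z_2$, and the others by $0$. The paths of nonzero label are then exactly the heavy ones.

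\begin{proof}[of Lem.~\ref{lem:fixed}]
For $L=0$ the depth is $1$, so let $L\geq1$. By Lems.~\ref{lem:link} and~\ref{lem:chain}, a chain in any decomposition has at most $2(L+1)$ tops. We choose the oldest cells so that at most $2(L+1)(L^3+1)$ pieces of a chain share a top.

Let $C$ be a piece with top $s$ that has no parent with the same top, and let $U$ be its set of oldest cells. Define a graph $H$ on $U$. Two cells are adjacent if they are joined by a path whose interior is born below $s$, and the edge is heavy if this path can be chosen heavy. By shifting at $s$, a path of $H$ yields a path of $G_b$ of at least the same weight. So paths of $H$ have weight at most $L$.

Let $C'$ be $C$ or a descendant with top $s$, and put $X=C'\cap U$. By Lem.~\ref{lem:time}, a path between cells of $X$ whose interior is born below $s$ stays in $C'$. Hence $H[X]$ is connected, and two cells of $X$ are joined by a heavy path in $C'$ iff they are in $H[X]$. It therefore suffices to study the following game, which starts with $X=U$. In each move we pick $r\in X$, and an opponent replaces $X$ by a connected subset of $X\setminus\Reg(H[X],r)$. We must make $X$ empty within $2(L+1)(L^3+1)$ moves. To \emph{clear} a set means to make $X$ disjoint from it.

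(a) \emph{If no heavy path of $H[X]$ joins two vertices of $A$, one move clears $A$.} Indeed, pick any $r\in A\cap X$, if there is one. In particular, one move clears a single vertex.

(b) \emph{The vertex set $A$ of any path $P$ of $H$ can be cleared in $2L^3+1$ moves.} Suppose there were $L^3+1$ disjoint heavy $A$-paths. The ends of each span an interval of $P$. Either $L+1$ of these intervals are pairwise disjoint, or $L^2+1$ of them share a point. In the first case, replacing the intervals by the $A$-paths gives a path of weight above $L$. In the second case, order the $A$-paths by their left ends. By the Erd\H{o}s--Szekeres theorem, $L+1$ of them have monotone right ends. Traverse these in alternating directions, moving along $P$ between consecutive right ends and between consecutive left ends. This again gives a path of weight above $L$. Both cases are impossible, so by~\cite{CGGGLS06} at most $2L^3$ vertices meet all heavy $A$-paths. Clear them one at a time. Every heavy path between vertices of $A$ contains a heavy $A$-path, so (a) now applies.

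We play in rounds. We maintain a connected set $Y\supseteq X$ and a path $Q$ of $H$ that meets $Y$ exactly in its last vertex $y$. At the start, $Y=U$ and $Q$ is a single vertex. A round has three stages, and we stop as soon as $X$ is empty.
\begin{compactenum}
\item Clear $R=\Reg(H[Y],y)$ by (a). Then $X$ lies in a component $Y'$ of $H[Y]-R$, with neighbor $c\in R$.
\item By Lem.~\ref{lem:region}, $c$ lies in a heavy block within $Y'\cup\{c\}$. This block is a single heavy edge, or it contains a cycle through $c$ and a heavy edge. The vertices of this edge or cycle other than $c$ form a path with vertex set $A\subseteq Y'$. Clear $A$ by (b).
\item Now $X$ lies in a component $Y''$ of $H[Y']-A$, and some $y''\in Y''$ is adjacent to some $a\in A$. Extend $Q$ within $R$ to $c$, then along the edge or a heavy arc of the cycle to $a$, and then to $y''$. Continue with $Y''$ in place of $Y$.
\end{compactenum}
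Each completed round increases the weight of $Q$, so the game ends in round $L+1$ at the latest. A round takes at most $2L^3+2$ moves, which gives the bound. \qed
\end{proof}

\end{document}
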